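\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathscr A}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf\Large An Elementary Proof of the Sharp Matrix-Weighted Bounds
for Fractional Integrals and Sobolev Inequalities%
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 47G40; Secondary 46E35, 42B20.
\endgraf\emph{Key words and phrases}. matrix weight, fractional integral,
Sobolev inequality, reverse doubling.}}
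\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
Let $\alpha\in(0,n)$, $p\in(1,\frac n\alpha)$, and
$\frac1q=\frac1p-\frac\alpha n$. We give a short, self-contained proof of
the sharp estimate
\begin{align*}
\big\|WI_\alpha\vec f\,\big\|_{L^q}\lesssim
[W]_{\A_{p,q}}^{(1-\frac\alpha n)\max\{1,\frac{p'}q\}}
\big\|W\vec f\,\big\|_{L^p}
\end{align*}
of Yang, Yuan, and Zhang for matrix weights $W$, and also of their sharp
matrix-weighted Sobolev inequality. Both follow from one dyadic estimate
for scalar kernels, whose proof needs only H\"older's inequality and
geometric series. No reducing operators, reverse H\"older inequalities,
maximal functions, or stopping times are used. As a by-product, the
constants do not depend on the order of the matrices.}
\end{minipage}
\end{center}

\section{Introduction}

The weighted theory of the \emph{fractional integral}
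\begin{align*}
I_\alpha f(x):=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy
\end{align*}
goes back to Muckenhoupt and Wheeden \cite{mw74}. For
\begin{align}\label{eq:range}
\alpha\in(0,n),\quad p\in\Big(1,\frac n\alpha\Big),\quad\text{and}\quad
\frac1q=\frac1p-\frac\alpha n,
\end{align}
they identified the weights $w$ for which
$\|wI_\alpha f\|_{L^q}\lesssim\|wf\|_{L^p}$ as those with
\begin{align*}
[w]_{A_{p,q}}:=\sup_Q\fint_Qw^q\Big(\fint_Qw^{-p'}\Big)^{\frac q{p'}}<\infty.
\end{align*}
Lacey et al.\ \cite{lmpt10} showed that the best power of $[w]_{A_{p,q}}$
in this inequality is $(1-\frac\alpha n)\max\{1,\frac{p'}q\}$. They also
proved a weighted Sobolev inequality with the power $\frac{n-1}n$, which
Cruz-Uribe and Moen \cite{cm12} showed to be best possible.

We turn to the vector-valued setting. By a \emph{matrix weight} we mean a
locally integrable function $W$ on $\R^n$ whose values are, almost
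everywhere, positive definite $d\times d$ complex matrices. The space
$L^p(W^p)$ consists of the measurable $\vec f:\R^n\to\mathbb C^d$ with
$\|\vec f\|_{L^p(W^p)}:=\|W\vec f\|_{L^p}<\infty$. For $1\le p<q<\infty$,
we write $W\in\A_{p,q}$ if
\begin{align}\label{eq:Apq}
[W]_{\A_{p,q}}:=\sup_Q\fint_Q\bigg[\fint_Q
\big\|W(x)W^{-1}(y)\big\|^{p'}\,dy\bigg]^{\frac q{p'}}dx<\infty.
\end{align}
When $p=1$, the outer integrand is understood as
$\operatorname{ess\,sup}_{y\in Q}\|W(x)W^{-1}(y)\|^q$.

For singular integrals, passing from scalar to matrix weights raises the
optimal power of the weight constant; see Nazarov et al.\ \cite{nptv17} and
Domelevo et al.\ \cite{dptv24}. For $I_\alpha$, the bounds of Isralowitz and
Moen \cite{im19} and of Cruz-Uribe et al.\ \cite{clm26} also had powers
larger than the scalar one. Yang, Yuan, and Zhang \cite[Theorem 1.1]{yyz26}
then discovered that no loss occurs. Our main purpose is to give a simple
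proof of their result, which we state with the additional information that
the constant is independent of $d$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. There is a constant $C$, depending only on $n$,
$\alpha$, and $p$, such that, for all $W\in\A_{p,q}$ and
$\vec f\in L^p(W^p)$, the integral defining $I_\alpha\vec f$ converges
absolutely almost everywhere and
\begin{align}\label{eq:main}
\big\|I_\alpha\vec f\,\big\|_{L^q(W^q)}\le
C[W]_{\A_{p,q}}^{(1-\frac\alpha n)\max\{1,\frac{p'}q\}}
\big\|\vec f\,\big\|_{L^p(W^p)}.
\end{align}
For each $d$, this fails with any smaller power of $[W]_{\A_{p,q}}$.
\end{theorem}

The proof in \cite{yyz26} partitions a dyadic grid recursively into chains.
It then treats each chain by means of reducing operators, the sharp reverse
H\"older inequality of Hyt\"onen and P\'erez \cite{hp13}, and a fractional
maximal operator. We proceed as follows instead. From each dyadic cube $Q$
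we remove one child $Q^*$, the heaviest for a measure built from the two
functions being paired. The kernel of $I_\alpha$ then splits into two parts,
each the transpose of the other. To estimate one part, we attach to each
cube a number $a_Q$, the best constant in H\"older's inequality on $Q$ over a
certain cone of scalar functions. A one-step inequality between $a_Q$ and
$a_{Q^*}$, summed over all cubes, gives the sharp bound. The matrices enter
only through the scalar kernel $\|W(x)W^{-1}(y)\|$ and its
submultiplicativity.

Several ingredients have earlier sources. The measure, and the idea of
singling out a heavy child, come from the proof of
\cite[Theorem 2.9]{yyz26}, whose authors credit an argument of Lerner (see
\cite{l26} for continuation and restart cubes). Heavy children are also a
classical tool for trees \cite{st83}. Our splitting of the kernel is a
variant of the one used on chains in \cite[Lemma 2.14]{yyz26}, which is taken
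there from \cite[Lemma 5.7]{nptv17}. For scalar weights, quantitative reverse
doubling was used in \cite[Section 5]{lmpt10} to obtain the sharp weak-type
bound, and proofs avoiding the reverse H\"older inequality appear in
\cite{cu15}. What we add is the cone, the one-step inequality, and a
summation over all cubes at once in place of the partition into chains.

The same dyadic estimate yields the second result of \cite{yyz26}, again with
a constant independent of $d$. Here $D\vec f$ is the Jacobian matrix of
$\vec f$.

\begin{theorem}\label{thm:sob}
Let $n\ge2$, $p\in[1,n)$, and $\frac1q=\frac1p-\frac1n$. There is a constant
$C$, depending only on $n$ and $p$, such that, for all $W\in\A_{p,q}$ and all
smooth compactly supported $\vec f:\R^n\to\mathbb C^d$,
\begin{align}\label{eq:sob}
\big\|\vec f\,\big\|_{L^q(W^q)}\le C[W]_{\A_{p,q}}^{\frac{n-1}n}
\bigg[\int_{\R^n}\big\|W(x)D\vec f(x)\big\|^p\,dx\bigg]^{\frac1p}.
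\end{align}
For each $d$, this fails with any smaller power of $[W]_{\A_{p,q}}$.
\end{theorem}

In \cite{yyz26} this theorem requires a separate stopping-time construction
with convex sets. We observe instead that, when $n\ge2$, a function can be
recovered from its gradient while going around the removed children, so that
only one of the two parts of the kernel is needed.

Section \ref{sec:frac} contains the dyadic estimate (Theorem
\ref{thm:dyadic}) and the proof of Theorem \ref{thm:main}. Section
\ref{sec:sob} contains a pointwise bound in terms of the gradient (Lemma
\ref{lem:grad}) and the proof of Theorem \ref{thm:sob}. None of the results
cited above is used in the proofs.

Finally, we fix some notation. Cubes have edges parallel to the axes,
$\ell(Q)$ is the edge length of $Q$, and $\fint_E$ is the mean over $E$. We
write $\|\cdot\|$ for the operator norm of a matrix and $p'$ for the
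conjugate index of $p$, with $\frac1{p'}=0$ if $p=1$. Constants implicit in
$\lesssim$, $\gtrsim$, and $\sim$ depend at most on $n$, $p$, and $q$. Given
$1\le p<q<\infty$, we always put
\begin{align*}
s:=\frac1p-\frac1q\in(0,1)\quad\text{and}\quad
\beta:=1-s=\frac1{p'}+\frac1q.
\end{align*}
Under \eqref{eq:range} we have $\beta=1-\frac\alpha n$. After a change on a
null set, each matrix weight is assumed to be Borel and positive definite
everywhere.

\section{Proof of Theorem \ref{thm:main}}\label{sec:frac}

Subsection \ref{sec:kernel} isolates the two properties of $W$ that we use.
Subsection \ref{sec:heavy} splits the fractional kernel and states the dyadic
estimate. Subsection \ref{sec:proof} proves that estimate and then Theorem
\ref{thm:main}.

\subsection{Admissible Kernels and Reverse Doubling}\label{sec:kernel}

\begin{definition}
Let $1\le p<q<\infty$ and $B\in(0,\infty)$. A Borel function
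$K:\R^n\times\R^n\to(0,\infty)$ is \emph{$(p,q,B)$-admissible} if
\begin{align}\label{eq:K1}
K(x,y)\le K(x,z)K(z,y)\quad\text{for all }x,y,z\in\R^n
\end{align}
and, for all cubes $Q$ and all measurable $h\ge0$,
\begin{align}\label{eq:K2}
\bigg\|\int_QK(\cdot,y)h(y)\,dy\bigg\|_{L^q(Q)}\le B|Q|^\beta\|h\|_{L^p(Q)}.
\end{align}
\end{definition}

\begin{remark}\label{rem:K}
We record three simple facts.
\begin{itemize}
\item[(i)] If $W\in\A_{p,q}$, then $K_W(x,y):=\|W(x)W^{-1}(y)\|$ is
$(p,q,[W]_{\A_{p,q}}^{1/q})$-admissible. Indeed, \eqref{eq:K1} holds because
the operator norm is submultiplicative, and \eqref{eq:K2} follows from
H\"older's inequality in $y$ and \eqref{eq:Apq}.
\item[(ii)] If $K$ is $(p,q,B)$-admissible and $p>1$, then
$K^t(x,y):=K(y,x)$ is $(q',p',B)$-admissible, by duality. The pairs $(p,q)$
and $(q',p')$ have the same $s$ and $\beta$.
\item[(iii)] Necessarily $B\ge1$. Indeed, \eqref{eq:K1} gives
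$K(x,y)K(y,x)\ge K(x,x)\ge1$, so $K(x,y)+K(y,x)\ge2$. Hence
$|Q|^2\le\int_Q\int_QK\le B|Q|^2$, by \eqref{eq:K2} with $h=1$ and H\"older's
inequality.
\end{itemize}
\end{remark}

Given an admissible $K$, let $\U$ be the cone of all measurable
$u:\R^n\to[0,\infty]$ such that
\begin{align}\label{eq:cone}
u(x)\le K(x,z)u(z)\quad\text{for all }x,z\in\R^n.
\end{align}
By \eqref{eq:K1}, $\U$ contains $\int_EK(\cdot,y)h(y)\,dy$ for every
measurable set $E$ and every measurable $h\ge0$. All members of $\U$ obey the
same reverse doubling estimate.

\begin{lemma}\label{lem:RD}
Let $K$ be $(p,q,B)$-admissible and $u\in\U$. If $E$ is a measurable subset of
a cube $Q$ and $|E|\ge\frac12|Q|$, then
$\|u\|_{L^q(Q)}\le2B\|u\|_{L^q(E)}$.
\end{lemma}

\begin{proof}
Integrate \eqref{eq:cone} over $z\in E$, and apply \eqref{eq:K2} with
$h:=u\one_E$. Together with H\"older's inequality, this gives
\begin{align*}
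|E|\,\|u\|_{L^q(Q)}\le B|Q|^\beta\|u\|_{L^p(E)}
\le B|Q|^{\beta+s}\|u\|_{L^q(E)}.
\end{align*}
Since $\beta+s=1$, the lemma follows.
\end{proof}

\subsection{Removing the Heaviest Child}\label{sec:heavy}

We use the standard \emph{shifted dyadic grids}
\begin{align*}
\D^\tau:=\big\{2^j\big(m+(-1)^j\tau+[0,1)^n\big):\
j\in\mathbb Z,\ m\in\mathbb Z^n\big\},\qquad\tau\in\{0,\tfrac13\}^n.
\end{align*}
Since $3\tau\in\mathbb Z^n$, each $Q\in\D^\tau$ is the disjoint union of
$2^n$ cubes of $\D^\tau$ with half its edge length, its \emph{children}.
Below, $\D$ stands for any one of these grids. Once a child $Q^*$ has been
selected for each $Q\in\D$, we put
\begin{align*}
E_Q:=Q\setminus Q^*,\qquad\text{so that}\qquad|E_Q|\ge\tfrac12|Q|.
\end{align*}

\begin{lemma}\label{lem:split}
Assume \eqref{eq:range}. For any selection of children in the grids $\D^\tau$
and any $x\ne y$,
\begin{align*}
|x-y|^{\alpha-n}\le6^n\sum_\tau\sum_{Q\in\D^\tau}|Q|^{-\beta}
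\big[\one_Q(x)\one_{E_Q}(y)+\one_{E_Q}(x)\one_Q(y)\big].
\end{align*}
\end{lemma}

\begin{proof}
Take $j\in\mathbb Z$ with $3|x-y|<2^j\le6|x-y|$. The two sets
$2^j(\mathbb Z+(-1)^jt)$, $t\in\{0,\frac13\}$, are at distance $2^j/3$ from
each other. So, for each $i$, the segment joining $x_i$ and $y_i$ misses one
of them; let $\tau_i$ be the corresponding $t$. Then $x$ and $y$ lie in one
cube of $\D^\tau$ with edge length $2^j$. Let $Q$ be the smallest cube of
$\D^\tau$ containing both points. Then $\ell(Q)\le6|x-y|$, whence
$|x-y|^{\alpha-n}\le6^n|Q|^{-\beta}$. By minimality, $x$ and $y$ are not both
in $Q^*$, so one of them is in $E_Q$.
\end{proof}

Both main theorems will be deduced from the following estimate.

\begin{theorem}\label{thm:dyadic}
Let $1\le p<q<\infty$, and let $K$ be $(p,q,B)$-admissible. Let $f,g\ge0$
satisfy $\|f\|_{L^p}\le1$ and $\|g\|_{L^{q'}}\le1$, and put
\begin{align}\label{eq:nu}
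d\nu:=\big(f^p+g^{q'}\big)\,dx.
\end{align}
For each $Q\in\D$, let $Q^*$ be a child of $Q$ of largest $\nu$-measure. Then
\begin{align*}
\Lambda_K^{\D}(f,g):=\sum_{Q\in\D}|Q|^{-\beta}
\int_Q\int_{E_Q}K(x,y)f(y)g(x)\,dy\,dx\lesssim B^{q\beta}.
\end{align*}
\end{theorem}

The next two lemmas are stated in the setting of this theorem. The first is
the only place where the choice of $Q^*$ matters.

\begin{lemma}\label{lem:pack}
The numbers $m_Q:=\nu(E_Q)\nu(Q)^s$ satisfy $\sum_{Q\in\D}m_Q\lesssim1$.
\end{lemma}

\begin{proof}
Fix $x$. Suppose that $R\subsetneq Q$ are cubes of $\D$ with
$x\in E_R\cap E_Q$. Then $R$ lies in a child $P\ne Q^*$ of $Q$, and so
$2\nu(R)\le\nu(P)+\nu(Q^*)\le\nu(Q)$. Thus, for each integer $k\ge0$, at most
one cube $Q$ with $x\in E_Q$ has $\nu(Q)\in(2^{-k},2^{1-k}]$. Since
$\nu(\R^n)\le2$ and $s>0$, we obtain
\begin{align*}
\sum_{Q\in\D}\one_{E_Q}(x)\nu(Q)^s\le\sum_{k\ge0}2^{(1-k)s}\lesssim1.
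\end{align*}
Integrating with respect to $\nu$ finishes the proof.
\end{proof}

\subsection{A One-Step Inequality and Proof of Theorem \ref{thm:main}}
\label{sec:proof}

For $Q\in\D$, let $a_Q\ge0$ be the least number such that
\begin{align}\label{eq:a}
\int_Qug\le a_Q^{1/q'}\|u\|_{L^q(Q)}\quad\text{for all }u\in\U\cap L^q(Q).
\end{align}
H\"older's inequality shows that $a_Q\le\int_Qg^{q'}\le\nu(Q)\le2$.

\begin{lemma}\label{lem:embed}
We have $\sum_{Q\in\D}a_Q^{1+s}\lesssim B^q$.
\end{lemma}

\begin{proof}
Let $c:=2^{q'-1}$ and $\kappa:=[1-\frac12(2B)^{-q}]^{q'-1}$. As $B\ge1$, we
have $\kappa\in(0,1)$ and $1-\kappa\gtrsim B^{-q}$.

Fix $Q\in\D$ and $u\in\U$ with $\|u\|_{L^q(Q)}=1$, and put
$\theta:=\int_{E_Q}u^q$. Lemma \ref{lem:RD} gives $\theta\ge(2B)^{-q}$. We use
\eqref{eq:a} on $Q^*$, H\"older's inequality on $E_Q$, and then H\"older's
inequality for a sum of two terms:
\begin{align*}
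\int_Qug&\le(1-\theta)^{\frac1q}a_{Q^*}^{\frac1{q'}}
+\Big(\frac\theta2\Big)^{\frac1q}\big[c\,\nu(E_Q)\big]^{\frac1{q'}}
\le\Big(1-\frac\theta2\Big)^{\frac1q}
\big[a_{Q^*}+c\,\nu(E_Q)\big]^{\frac1{q'}}.
\end{align*}
Taking the $q'$-th power and the supremum over $u$, we arrive at the one-step
inequality
\begin{align}\label{eq:step}
a_Q\le\kappa\big[a_{Q^*}+c\,\nu(E_Q)\big].
\end{align}
The bracket is at most $c\,\nu(Q)$, and
$(a+b)^{1+s}\le a^{1+s}+2b(a+b)^s$ for $a,b\ge0$ by the mean value theorem.
Therefore \eqref{eq:step} implies
\begin{align*}
a_Q^{1+s}\le\kappa\,a_{Q^*}^{1+s}+2c^2m_Q.
\end{align*}
Put $Q^{(0)}:=Q$ and $Q^{(k+1)}:=(Q^{(k)})^*$. The numbers $a_Q$ are bounded
and $\kappa<1$, so iteration gives
$a_Q^{1+s}\le2c^2\sum_{k\ge0}\kappa^km_{Q^{(k)}}$. For each $k$ the map
$Q\mapsto Q^{(k)}$ is injective, since $Q$ is the $k$-th ancestor of
$Q^{(k)}$. Summing over $Q$ and using Lemma \ref{lem:pack}, we get
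\begin{align*}
\sum_{Q\in\D}a_Q^{1+s}\le\frac{2c^2}{1-\kappa}\sum_{Q\in\D}m_Q\lesssim B^q,
\end{align*}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyadic}]
The function $u_Q:=\int_{E_Q}K(\cdot,y)f(y)\,dy$ belongs to $\U$, and
\eqref{eq:K2} gives $\|u_Q\|_{L^q(Q)}\le B|Q|^\beta\nu(E_Q)^{1/p}$. Hence, by
\eqref{eq:a},
\begin{align*}
\Lambda_K^\D(f,g)=\sum_{Q\in\D}|Q|^{-\beta}\int_Qu_Qg
\le B\sum_{Q\in\D}\nu(E_Q)^{\frac1p}a_Q^{\frac1{q'}}.
\end{align*}
Now $\frac1{q'}=\frac sp+\frac{1+s}{p'}$ and $a_Q\le\nu(Q)$, so the general
term of the last sum is at most $m_Q^{1/p}(a_Q^{1+s})^{1/p'}$. By H\"older's
inequality and Lemmas \ref{lem:pack} and \ref{lem:embed},
\begin{align*}
\Lambda_K^\D(f,g)\le B\bigg(\sum_{Q\in\D}m_Q\bigg)^{\frac1p}
\bigg(\sum_{Q\in\D}a_Q^{1+s}\bigg)^{\frac1{p'}}
\lesssim B^{1+\frac q{p'}}=B^{q\beta}.
\end{align*}
When $p=1$, the factors with exponent $\frac1{p'}$ are simply absent.
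\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K:=K_W$ and $B:=[W]_{\A_{p,q}}^{1/q}$. For $f\ge0$, put
\begin{align*}
Tf(x):=\int_{\R^n}\frac{K(x,y)f(y)}{|x-y|^{n-\alpha}}\,dy.
\end{align*}
Let $f,g\ge0$ with $\|f\|_{L^p}\le1$ and $\|g\|_{L^{q'}}\le1$. In every grid,
select the heaviest children for the measure \eqref{eq:nu}. This measure is
unchanged when $(p,q,f,g)$ is replaced by $(q',p',g,f)$. By Remark
\ref{rem:K}, Theorem \ref{thm:dyadic} therefore applies both to $K$ and to
$K^t$, with the same sets $E_Q$. Using Lemma \ref{lem:split}, we find that
\begin{align*}
\int_{\R^n}(Tf)g\lesssim\sum_\tau
\Big[\Lambda_K^{\D^\tau}(f,g)+\Lambda_{K^t}^{\D^\tau}(g,f)\Big]
\lesssim B^{q\beta}+B^{p'\beta}
\lesssim[W]_{\A_{p,q}}^{\beta\max\{1,\frac{p'}q\}}.
\end{align*}
By duality, the same bound holds for the norm of $T$ from $L^p$ to $L^q$.
If $\vec f\in L^p(W^p)$, then
\begin{align*}
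\int_{\R^n}\frac{|W(x)\vec f(y)|}{|x-y|^{n-\alpha}}\,dy
\le T\big(|W\vec f|\big)(x),
\end{align*}
and the right-hand side is finite almost everywhere. Since $W(x)$ is
invertible, $I_\alpha\vec f(x)$ converges absolutely at each such point, and
$|W(x)I_\alpha\vec f(x)|\le T(|W\vec f|)(x)$. This proves \eqref{eq:main}.

Optimality is a scalar matter, known from \cite{lmpt10}; we include the usual
power-weight computation. If $W$ is a scalar weight $w$ times the identity,
then $[W]_{\A_{p,q}}=[w]_{A_{p,q}}$. For $\delta\in(0,1)$, let
$w_\delta(x):=|x|^{(\delta-n)/q}$. Given a cube $Q$, let
$r:=\sup_{x\in Q}|x|$. Then $w_\delta^{-q}\le r^{n-\delta}$ on $Q$. Moreover,
$\fint_Qw_\delta^q\lesssim\delta^{-1}r^{\delta-n}$, because either
$|x|\ge r/2$ on $Q$ or $|Q|\gtrsim r^n$. Consequently, whenever
$1\le p<q<\infty$,
\begin{align}\label{eq:power}
[w_\delta]_{A_{p,q}}\lesssim\delta^{-1}.
\end{align}
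For $f(y):=|y|^{-\alpha}\one_{\{1<|y|<e^{1/\delta}\}}$, we have
$\|w_\delta f\|_{L^p}\lesssim\delta^{-1/p}$, and
$I_\alpha f\gtrsim\delta^{-1}$ on the unit ball. Thus
$\|w_\delta I_\alpha f\|_{L^q}\gtrsim\delta^{-1-1/q}$, and
\begin{align}\label{eq:lower}
\|I_\alpha\|_{L^p(w_\delta^p)\to L^q(w_\delta^q)}\gtrsim\delta^{-\beta}.
\end{align}
So, if \eqref{eq:main} holds with a power $\gamma$, then $\gamma\ge\beta$.
Next apply \eqref{eq:power} and \eqref{eq:lower} to the pair $(q',p')$ and the
weight $v_\delta(x):=|x|^{(\delta-n)/p'}$, and let $w:=1/v_\delta$. Then
$[w]_{A_{p,q}}=[v_\delta]_{A_{q',p'}}^{q/p'}\lesssim\delta^{-q/p'}$, while
$\|I_\alpha\|_{L^p(w^p)\to L^q(w^q)}\gtrsim\delta^{-\beta}$ by duality. Hence
also $\gamma\ge\beta\frac{p'}q$, and Theorem \ref{thm:main} is proved.
\end{proof}

\begin{remark}
We have bounded the positive operator $T$. Hence \eqref{eq:main} also holds
for every integral operator with a scalar kernel of modulus at most
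$|x-y|^{\alpha-n}$, which recovers \cite[Corollary 2.16]{yyz26}.
\end{remark}

\section{Proof of Theorem \ref{thm:sob}}\label{sec:sob}

The next lemma follows the classical scheme of telescoping averages along a
sequence of cubes (see, for example, \cite{hk00}). The difference is that we
average over $E_Q$ rather than over $Q$.

\begin{lemma}\label{lem:grad}
Let $n\ge2$, and let a child $Q^*$ of each $Q\in\D$ be selected arbitrarily.
For every real-valued compactly supported $h\in C^1(\R^n)$ and every
$x\in\R^n$,
\begin{align*}
|h(x)|\le C_n\sum_{Q\in\D,\ Q\ni x}|Q|^{\frac1n-1}\int_{E_Q}|\nabla h|,
\end{align*}
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, let $Q_k\in\D$ be the cube of edge length $2^k$
containing $x$, and let $E_k:=E_{Q_k}$. Write $h_E:=\fint_Eh$. Then
$h_{E_k}\to h(x)$ as $k\to-\infty$, and $h_{E_k}\to0$ as $k\to\infty$. By
telescoping, it suffices to show that
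\begin{align}\label{eq:poincare}
\big|h_{E_k}-h_{E_{k-1}}\big|\lesssim2^{k(1-n)}
\int_{E_k\cup E_{k-1}}|\nabla h|.
\end{align}

Divide $Q_k$ into $4^n$ equal cells, indexed by $\{1,2,3,4\}^n$. The set
$\Omega:=E_k\cup E_{k-1}$ equals $Q_k\setminus Q_k^*$ if $Q_{k-1}\ne Q_k^*$,
and equals $Q_k\setminus Q_{k-1}^*$ otherwise. In both cases, the removed
cells are indexed by a product $J_1\times\dots\times J_n$ of proper subsets of
$\{1,2,3,4\}$. The cells of $\Omega$ are therefore those in the slabs
$\{m:m_i=a\}$ with $1\le i\le n$ and $a\notin J_i$. There is such a slab for
every $i$, and slabs with different $i$ share a cell. Since $n\ge2$, any two
cells of $\Omega$ are thus joined by a path of at most $4^n$ cells of $\Omega$
in which consecutive cells share a face.

If two cells $P$ and $P'$ share a face, then integration along the direction
normal to that face gives
\begin{align*}
|h_P-h_{P'}|\le\ell(P)^{1-n}\int_{P\cup P'}|\nabla h|.
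\end{align*}
Hence $|h_P-h_{P'}|\lesssim2^{k(1-n)}\int_\Omega|\nabla h|$ for any two cells
$P,P'$ of $\Omega$. Both $E_k$ and $E_{k-1}$ are unions of such cells, so
\eqref{eq:poincare} follows by averaging.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
Here $\beta=\frac{n-1}n$. Let $F(y):=\|W(y)D\vec f(y)\|$. By homogeneity, we
may assume that $\|F\|_{L^p}=1$, the cases $\|F\|_{L^p}\in\{0,\infty\}$ being
trivial. Let $g\ge0$ with $\|g\|_{L^{q'}}\le1$. Fix a grid $\D$, and select
the heaviest children for the measure $(F^p+g^{q'})\,dx$.

Given $x$, choose a unit vector $\vec e\in\mathbb C^d$ such that the function
$h(y):=\operatorname{Re}\langle W(x)\vec f(y),\vec e\,\rangle$ satisfies
$h(x)=|W(x)\vec f(x)|$. Since
$|\nabla h(y)|\le\|W(x)D\vec f(y)\|\le K_W(x,y)F(y)$, Lemma \ref{lem:grad}
yields
\begin{align*}
\big|W(x)\vec f(x)\big|\lesssim\sum_{Q\in\D}|Q|^{-\beta}\one_Q(x)
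\int_{E_Q}K_W(x,y)F(y)\,dy.
\end{align*}
Multiply by $g(x)$ and integrate. By Theorem \ref{thm:dyadic} and Remark
\ref{rem:K}(i),
\begin{align*}
\int_{\R^n}\big|W\vec f\,\big|\,g\lesssim\Lambda_{K_W}^\D(F,g)
\lesssim[W]_{\A_{p,q}}^{\beta}.
\end{align*}
Taking the supremum over $g$ proves \eqref{eq:sob}.

For optimality we use the example in \cite[Section 3]{yyz26}. Let $\phi$ be a
fixed non-zero smooth function supported in $(1,2)$, and let
$h_\delta(x):=\phi(|x|^\delta)$. In polar coordinates, the substitution
$t=|x|^\delta$ gives
\begin{align*}
\|w_\delta h_\delta\|_{L^q}\sim\delta^{-\frac1q}\quad\text{and}\quad
\|w_\delta\nabla h_\delta\|_{L^p}\sim\delta^{\frac1{p'}}.
\end{align*}
The ratio of these norms is comparable to $\delta^{-\beta}$. By
\eqref{eq:power}, no power smaller than $\beta$ is possible in
\eqref{eq:sob}.
\end{proof}

\begin{remark}
The two proofs explain the difference between the two exponents. The form
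$\Lambda_K^\D$ costs $[W]_{\A_{p,q}}^\beta$, while its transpose costs
$[W]_{\A_{p,q}}^{\beta p'/q}$. The fractional integral needs both forms,
whereas by Lemma \ref{lem:grad} the Sobolev inequality needs only the first.
\end{remark}

\end{document}
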